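\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}

\title[Generic nodal sets at the boundary]{Optimal boundary regularity of generic Dirichlet nodal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Payne and Zhao showed that in a generic $C^k$ domain of $\R^n$, $k>n$, the nodal set of each Dirichlet eigenfunction meets the boundary orthogonally along a $C^{k-1}$ submanifold. We prove this for every $1\le k\le\infty$ and determine the optimal regularity in the H\"older scale. Generically the intersection is $C^{k-1,\beta}$ for all $\beta<1$, and it is nowhere $C^{k-1,1}$ when $n\ge3$ and $k<\infty$. For $k=1$ and $n\ge3$ it is a purely unrectifiable topological manifold. This gives a negative answer to a question of Gallegos.
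\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes how nodal sets reach the boundary of a generic domain, at every order of differentiability. Fix $n\ge2$ and a smooth compact connected $n$-manifold with boundary $M$ that embeds in $\R^n$. For $1\le k\le\infty$, let $\Emb_k$ be the space of $C^k$ embeddings $M\to\R^n$. Given $F\in\Emb_k$, let $\Omega$ be the interior of $F(M)$ and $\nu$ its \emph{inward} unit normal. We consider the nonzero solutions of
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
and write
\[
N_u=\overline{\{u=0\}\cap\Omega},\qquad Z_u=N_u\cap\partial\Omega .
\]

Uhlenbeck \cite{Uh} showed that, for large finite $k$ and generic $F$, zero is a regular value of $u$ and of $\partial_\nu u$. Payne and Zhao \cite{PZ} gave a complete proof for $n<k<\infty$. In that range they deduced that $N_u$ is a hypersurface meeting $\partial\Omega$ orthogonally along the $C^{k-1}$ submanifold $Z_u$. We remove the restriction on $k$.

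Call $N_u$ \emph{neat of class $C^{l,\beta}$} if each point of $Z_u$ has a neighborhood in $\overline\Omega$ with a homeomorphism onto an open subset of $\{x_n\ge0\}$ that is $C^{l,\beta}$ together with its inverse and carries $N_u$ to $\{x_1=0\}$. We allow $l=0$.

\begin{thm}\label{thm:main}
Let $n\ge2$ and $1\le k\le\infty$. For all $F$ in a residual subset of $\Emb_k$, every Dirichlet eigenvalue is simple and the following hold.
\begin{enumerate}[label=(\roman*)]
\item For every eigenfunction $u$, zero is a regular value of $u$ in $\Omega$, and $N_u$ is neat of class $C^{k-1,\beta}$ for all $\beta\in(0,1)$ (smooth if $k=\infty$). Thus $N_u$ is a compact embedded hypersurface with boundary $Z_u$.
\item Each $N_u$ meets $\partial\Omega$ orthogonally: for every $p\in Z_u$,
\[
\frac{\nabla u(x)}{|\nabla u(x)|}\cdot\nu(p)\to0\qquad\text{as }x\to p,\ x\in N_u\cap\Omega .
\]
\item Every nonempty open subset of $\partial\Omega$ meets $Z_u$ for infinitely many eigenvalues.
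\end{enumerate}
For the $j$-th eigenfunction alone, simplicity, (i) and (ii) hold on a dense subset of $\Emb_k$ that is open in the $C^1$ topology.
\end{thm}

One would like $Z_u$ to be as regular as $\partial\Omega$. In the plane $Z_u$ is a finite set. In every higher dimension this fails, and the range of $\beta$ above is optimal.

\begin{thm}\label{thm:sharp}
Let $n\ge3$ and $1\le k<\infty$. For all $F$ in a residual subset of $\Emb_k$ and every eigenfunction $u$, the set $Z_u$ is not a $C^{k-1,1}$ submanifold near any of its points.

If $k=1$, then moreover $Z_u$ is purely $(n-2)$-unrectifiable, and it has infinite $\cH^{n-2}$ measure in every neighborhood of each of its points.
\end{thm}

By Theorem \ref{thm:main}(iii) this is not vacuous. For comparison, the interior nodal set has finite $\cH^{n-1}$ measure in every $C^1$ domain \cite{LMNN}. For harmonic functions vanishing on part of a $C^1$-Dini boundary, Kenig and Zhao \cite{KZ1} proved that the singular set is rectifiable with locally finite $\cH^{n-2}$ measure. Their non-Dini counterexamples \cite{KZ2} concern the zeros of the density of harmonic measure, and involve no change of sign. Gallegos \cite{Ga} studied solutions of $\operatorname{div}(A\nabla v)=0$, with $A$ Lipschitz, that vanish on part of the boundary of a $C^1$ domain, or of a Lipschitz domain with small constant. He asked whether the set of boundary points near which $v$ changes sign is rectifiable of codimension two.

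\begin{cor}\label{cor:Ga}
The answer is negative, already in $C^1$ domains. There are counterexamples in every dimension $\ge3$ with $A$ a smooth positive multiple of the identity, and in every dimension $\ge4$ with $A$ the identity.
\end{cor}

The hypothesis $k>n$ in \cite{PZ} comes from Sard's theorem. We use Uhlenbeck's theorem only for density, and we obtain openness separately. In a $C^1$ domain $\partial_\nu u$ need not exist everywhere, so in Section \ref{sec:asym} we replace the regular value condition by a doubling inequality, and prove that it is stable under $C^1$ perturbations. The mechanism is that a doubling index cannot cross a non-integer value upwards as the scale decreases. This idea is known in other settings: see Lin--Shen \cite{LS}, Huang--Jiang \cite{HJ} and Jiang--Wang \cite{JW}. The last paper also gives a nodal set of infinite length for an equation with continuous coefficients. We then straighten $N_u$ by an explicit flow, with H\"older bounds of the kind found in Reifenberg's theorem \cite{Re}. For $k\ge2$, further regularity comes from dividing by the first eigenfunction and applying \cite{DS}. That step is taken from \cite{PZ}, where it already yields $C^{k-1,\beta}$ for $k>n$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

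For Theorem \ref{thm:sharp}, we show in Section \ref{sec:pert} that a small bump on $\partial\Omega$ displaces $Z_u$ by a Riesz transform of its profile. This settles $k\ge2$. In Section \ref{sec:C1} we treat $k=1$ by adding rows of bumps at rapidly decreasing scales, in the spirit of Wolff's snowflake construction \cite{Wo}. Each row increases the area of $Z_u$ by a fixed factor, and the $C^1$ norms of the rows do not accumulate.

\medskip
\textbf{Disclosure of AI use.} This paper was written by a large language model.

\section{Preliminaries}\label{sec:prelim}

Each $\Emb_k$ is a Baire space in which smooth embeddings are dense. Eigenfunctions are extended by zero to $\R^n$, and $d(x)=\dist(x,\partial\Omega)$.

Suppose $F_i\to F$ in $\Emb_1$, and let $u_i,u$ be normalized $j$-th eigenfunctions of $\Omega_i,\Omega$. The normals $\nu_i$ are equicontinuous, so at small scales the $\partial\Omega_i$ are graphs with small Lipschitz constant, uniformly in $i$. The min--max principle and the boundary estimates \cite[Theorems 8.25 and 8.29]{GT} give two standard facts.
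\begin{enumerate}[label=(P\arabic*)]
\item The eigenvalues converge. If $\lambda_j(\Omega)$ is simple, so is $\lambda_j(\Omega_i)$ for large $i$. With suitable signs, $u_i\to u$ uniformly on $\R^n$ and smoothly on compact subsets of $\Omega$.
\item Let $p_i\in\partial\Omega_i$, $\nu_i(p_i)\to\nu$ and $r_i\to0$. If $c_iu_i(p_i+r_i\,\cdot)$ is bounded in $L^2(B_R)$, a subsequence converges locally uniformly in $B_R$, and smoothly on compact subsets of $B_R\cap\{x\cdot\nu>0\}$. The limit vanishes for $x\cdot\nu\le0$, and its odd reflection is harmonic.
\end{enumerate}

We use the following two results.

\begin{thm}[{\cite[Theorem 9]{Uh}, \cite[Theorem 3.1]{PZ}}]\label{thm:Uh}
For every sufficiently large integer $l$ there is a residual subset of $\Emb_l$ on which all eigenvalues are simple and, for every eigenfunction $u$, zero is a regular value of $u|_\Omega$ and of $\partial_\nu u|_{\partial\Omega}$.
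\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{DS}}]\label{thm:DS}
Let $l\ge1$ and $0<\beta<1$. If $v$ and $v_0>0$ are harmonic in a $C^{l,\beta}$ domain near a boundary point $p$, and vanish continuously on the boundary near $p$, then $v/v_0$ is $C^{l,\beta}$ up to the boundary near $p$.
\end{thm}

The next lemma produces eigenfunctions whose nodal sets reach the boundary.

\begin{lem}\label{lem:heat}
Let $\Omega$ be smooth, let $(u_j)$ be an orthonormal eigenbasis, and let $p\ne q$ lie on $\partial\Omega$. Then $a_j:=\partial_\nu u_j(p)\,\partial_\nu u_j(q)<0$ for infinitely many $j$.
\end{lem}

\begin{proof}
Consider the heat kernel $\mathcal K_s(x,y)=\sum e^{-s\lambda_j}u_j(x)u_j(y)$. By Weyl's law and elliptic estimates, each $C^l$ norm of $\mathcal K_s$ on $\overline\Omega\times\overline\Omega$ grows at most like a power of $1/s$ as $s\to0$. Near $(p,q)$, comparison with the Euclidean kernel gives $0\le \mathcal K_s\le Ce^{-c/s}$. By interpolation, all spatial derivatives of $\mathcal K_s$ at $(p,q)$ tend to zero.

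Suppose that only finitely many $a_j$ are negative, and put $Q(\lambda)=\prod_{a_j<0}(\lambda-\lambda_j)^2$. Then
\[
\sum_je^{-s\lambda_j}Q(\lambda_j)a_j=\partial_{\nu(p)}\partial_{\nu(q)}Q(-\Delta_x)\mathcal K_s(p,q)\to0 .
\]
All terms are nonnegative. Hopf's lemma gives $a_1>0$, and $Q(\lambda_1)>0$ because $\lambda_1$ is simple. So the first term does not tend to zero, a contradiction.
\end{proof}

\section{Boundary asymptotics in $C^1$ domains}\label{sec:asym}

\subsection{A stable nondegeneracy condition}

For $p\in\partial\Omega$, put $m(p,r)=r^{-n}\int_{B_r(p)}u^2$. This is positive because $u$ is analytic in $\Omega$.

\begin{defn}
Let $\cG_j$ be the set of $F\in\Emb_1$ for which $\lambda_j$ is simple, zero is a regular value of its eigenfunction $u$ in $\Omega$, and for each $p\in\partial\Omega$ there are arbitrarily small $r>0$ with
\begin{equation}\label{eq:doub}
m(p,r)<32\,m(p,r/2).
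\end{equation}
\end{defn}

The constant $32$ corresponds to vanishing order $5/2$.

\begin{lem}\label{lem:prop}
Given $F\in\Emb_1$ and $j$, there are a neighborhood $\mathcal U$ of $F$ and $r_0>0$ with the following property. For any embedding in $\mathcal U$, any of its $j$-th eigenfunctions, any boundary point $p$ and any $r\le r_0$, inequality \eqref{eq:doub} at radius $r$ implies \eqref{eq:doub} at radius $r/2$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples with $F_i\to F$ and $r_i\to0$. Apply (P2) to $u_i(p_i+r_i\,\cdot)/m_i(p_i,r_i/2)^{1/2}$ in $B_1$. The limit $v$ satisfies, with $m_v(r)=r^{-n}\int_{B_r}v^2$,
\[
m_v(1)\le32,\qquad m_v(1/2)=1,\qquad m_v(1/4)\le1/32 .
\]
Expanding the odd reflection in spherical harmonics gives $m_v(r)=\sum_{l\ge1}c_lr^{2l}$, with $c_l\ge0$ not all zero. Hence
\[
0\ge\frac{m_v(1)}{32}+32\,m_v(1/4)-2m_v(1/2)=\sum_lc_l4^{-l}\Big(\frac{4^l}{32}+\frac{32}{4^l}-2\Big)>0,
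\]
since $4^l\ne32$ for every integer $l$.
\end{proof}

\begin{prop}\label{prop:blow}
Let $F_i\to F\in\cG_j$ in $\Emb_1$, and let $p_i\in\partial\Omega_i$ and $r_i\to0$. Along a subsequence, $\nu_i(p_i)\to\nu$ and $u_i(p_i+r_ix)/m_i(p_i,r_i)^{1/2}$ converges, in the sense of {\rm(P2)} for every $R$, to
\begin{equation}\label{eq:model}
P(x)=(x\cdot\nu)_+\,(a+b\cdot x),\qquad b\perp\nu,\quad(a,b)\ne(0,0).
\end{equation}
Furthermore, $\cG_j$ is open in $\Emb_1$, and Theorem \ref{thm:main}(ii) holds for the $j$-th eigenfunction of every $F\in\cG_j$.
\end{prop}

\begin{proof}
We may assume $p_i\to p$. Choose $s\le r_0$ for which \eqref{eq:doub} holds for $u$ at $(p,s)$. By (P1) it holds for $u_i$ at $(p_i,s)$ when $i$ is large. Lemma \ref{lem:prop} then gives
\begin{equation}\label{eq:all}
m_i(p_i,2^{-l}s)<32\,m_i(p_i,2^{-l-1}s)\qquad\text{for all }l\ge0 .
\end{equation}
As $r^nm_i(p_i,r)$ is nondecreasing, it follows that $m_i(p_i,Rr_i)\le CR^5m_i(p_i,r_i)$ for $1\le R\le s/r_i$. By (P2) there is a limit $P$ with $m_P(1)=1$ and $m_P(R)\le CR^5$ for $R\ge1$. Its odd reflection is a harmonic polynomial of degree at most two, which gives \eqref{eq:model}.

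Next let $x_i\in\Omega_i$ be zeros of $u_i$ with $r_i:=\dist(x_i,\partial\Omega_i)\to0$. Take for $p_i$ a nearest boundary point, so that $x_i=p_i+r_i\nu_i(p_i)$. Any limit $P$ vanishes at $\nu$. Thus $a=0$, and $\nabla P(\nu)=b$ is nonzero and orthogonal to $\nu$. So $\nabla u_i(x_i)\ne0$ for large $i$, and its direction is asymptotically orthogonal to $\nu_i(p_i)$. For the constant sequence $F_i=F$ this is Theorem \ref{thm:main}(ii).

Finally, suppose $F_i\notin\cG_j$ for infinitely many $i$. Simplicity persists by (P1). The doubling condition cannot fail at a sequence of boundary points, by \eqref{eq:all}. Critical zeros of $u_i$ cannot accumulate in $\Omega$, by (P1), or at $\partial\Omega$, by the preceding paragraph. This is a contradiction, so $\cG_j$ is open.
\end{proof}

\subsection{Straightening the nodal set}

\begin{prop}\label{prop:collar}
Let $F\in\cG_j$, with $j$-th eigenfunction $u$. There are $\tau>0$, a smooth closed hypersurface $S\subset\Omega$ transverse to $\{u=0\}$, and a homeomorphism $\Theta$ from $S\times[0,\tau]$ onto a neighborhood of $\partial\Omega$ in $\overline\Omega$, such that:
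\begin{enumerate}[label=(\alph*)]
\item $\Theta(S\times\{0\})=\partial\Omega$, and for $s>0$ the numbers $u(\Theta(y,s))$ and $u(y)$ have the same sign ($+$, $-$ or $0$);
\item $\Theta$ and $\Theta^{-1}$ are $\beta$-H\"older for every $\beta<1$;
\item $|\partial_s\Theta|\le2$, $d(\Theta(y,s))\ge s/2$, and $\partial_s\Theta(y,s)\to\nu(\Theta(y,0))$ uniformly as $s\to0$.
\end{enumerate}
The same $\tau$ works for all embeddings in a $C^1$ neighborhood of $F$.
\end{prop}

\begin{proof}
\emph{Step one: a vector field.} Let $\{\phi_I\}$ be the partition of unity associated with a Whitney decomposition of $\Omega$ \cite[Chapter VI]{St}. Let $p_I$ be a boundary point nearest to the cube $I$, and set
\[
t(x)=\sum_I\phi_I(x)\,\nu(p_I)\cdot(x-p_I).
\]
This function is smooth in $\Omega$, has bounded gradient and satisfies $|t|\le Cd$. So its extension by zero is Lipschitz.

In the setting of Proposition \ref{prop:blow}, the corresponding functions satisfy $t_i(p_i+r_ix)/r_i\to x\cdot\nu$ smoothly on compact subsets of $\{x\cdot\nu>0\}$. Indeed, on such a set only boundedly many cubes contribute. They have size comparable to $r_i$, and for each of them $\nu_i(p_I)\to\nu$ and $(p_I-p_i)\cdot\nu=o(r_i)$.

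Wherever the denominators are nonzero, define
\[
Y=\frac{\nabla t}{|\nabla t|^2},\qquad \xi=\nabla u-(Y\cdot\nabla u)\nabla t,\qquad
X=Y-\frac{Y\cdot\nabla u-u/t}{|\xi|^2+(u/t)^2}\,\xi .
\]
Since $\xi\perp\nabla t$ and $\xi\cdot\nabla u=|\xi|^2$, we have
\begin{equation}\label{eq:X}
X\cdot\nabla t=1,\qquad X\cdot\nabla u=\frac ut\cdot\frac{|\xi|^2+(u/t)\,Y\cdot\nabla u}{|\xi|^2+(u/t)^2}.
\end{equation}
The definition of $X$ is invariant under multiplication of $u$ by a constant and under the above rescaling of $x$ and $t$. For $u=P$ and $t=x\cdot\nu$ we have $\xi=tb$ and $Y\cdot\nabla u=u/t=a+b\cdot x$. In that case the denominator is positive throughout the half-space, and $X\equiv\nu$.

Let $\hat x$ denote any boundary point nearest to $x$. Blowing up at $\hat x$ with radius $d(x)$ and using Proposition \ref{prop:blow}, we obtain the following by contradiction. For each $\eps>0$ there is $d_0>0$ such that $X$ is defined and smooth in $\{0<d<d_0\}$, and there
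\begin{equation}\label{eq:Xest}
|t/d-1|+|X(x)-\nu(\hat x)|+d\,|\nabla X|\le\eps .
\end{equation}
The same $d_0$ works on a $C^1$ neighborhood of $F$, depending on $\eps$.

\emph{Step two: the flow.} Take $d_0$ for $\eps=1/2$, and let
\[
\tau=d_0/4,\qquad \mathcal C=\{x\in\Omega:d<d_0,\ t\le\tau\},\qquad S=\mathcal C\cap\{t=\tau\}.
\]
Then $\mathcal C\subset\{d\le d_0/2\}$ and $\overline{\mathcal C}=\mathcal C\cup\partial\Omega$. Let $s\mapsto\Theta(y,s)$ be the integral curve of $X$ with $\Theta(y,\tau)=y\in S$. By \eqref{eq:X}, $t(\Theta(y,s))=s$, so $\Theta$ is a diffeomorphism of $S\times(0,\tau]$ onto $\mathcal C$. As $|X|\le2$, it extends continuously to $s=0$, and by compactness the extension maps onto $\overline{\mathcal C}$.

The second identity in \eqref{eq:X} is a linear differential equation for $u$ along each curve, which proves (a). It also shows that $X$ is tangent to $\{u=0\}$, so $S$ is transverse to this set. Property (c) follows from \eqref{eq:Xest}.

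\emph{Step three: the H\"older bounds.} Fix $\eps\in(0,1/4)$. For a small enough $\sigma<\min(\tau,1/2)$, all $x,x'\in\mathcal C$ with $t(x)=t(x')=s\le\sigma$ and $|x-x'|\le\sigma$ satisfy
\[
|X(x)-X(x')|\le\eps\min(1,|x-x'|/s).
\]
If $|x-x'|\le s/4$, this follows from the gradient bound in \eqref{eq:Xest}. Otherwise it follows from the bound on $X-\nu$ and the uniform continuity of $\nu$.

For $y\ne y'$, put $\delta(s)=|\Theta(y,s)-\Theta(y',s)|$. Whenever $s\le\sigma$ and $\delta(s)\le\sigma$, we have $|\delta'|\le\eps$, hence $(\delta+s)'\ge1/2$, and
\[
|(\log\delta)'|\le\frac{2\eps}{\delta+s}\le4\eps\,\big(\log(\delta+s)\big)' .
\]
If $\delta(\sigma)\le\sigma/2$, then $\delta\le\sigma$ on $(0,\sigma]$. Integration gives $|\log(\delta(\sigma)/\delta(s))|\le4\eps\log(1/\delta(s))$, and so
\[
\delta(s)^{1+4\eps}\le\delta(\sigma)\le\delta(s)^{1-4\eps}\qquad(0\le s\le\sigma).
\]
If $\delta(\sigma)>\sigma/2$, then $\delta\ge\sigma/4$ on $[0,\sigma]$. On $S\times[\sigma,\tau]$ the map $\Theta$ is bi-Lipschitz. As $\eps$ is arbitrary, for every $\beta<1$ we get
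\[
c_\beta|y-y'|^{1/\beta}\le|\Theta(y,s)-\Theta(y',s)|\le C_\beta|y-y'|^\beta\qquad(0\le s\le\tau).
\]
Finally, $|s-s'|\le C|\Theta(y,s)-\Theta(y',s')|$ because $t$ is Lipschitz, and $|\partial_s\Theta|\le2$. Together these estimates prove injectivity and (b).
\end{proof}

Let $\Sigma^\pm$ be the set of boundary points that have a neighborhood $U$ with $\pm u>0$ in $U\cap\Omega$. By Proposition \ref{prop:collar}, $\partial\Omega$ is the disjoint union of $\Sigma^+$, $\Sigma^-$ and $Z_u$. The first two sets are open, and $Z_u$ is the boundary of each in $\partial\Omega$.

\begin{lem}\label{lem:Z}
Let $F\in\cG_j$, with $j$-th eigenfunction $u$.
\begin{enumerate}[label=(\alph*)]
\item If $F_i\to F$ in $\Emb_1$, then $Z_{u_i}\to Z_u$ in Hausdorff distance. If $Z_u$ is empty, so is $Z_{u_i}$ for large $i$.
\item If $p\in Z_u$ and $r_i\to0$, then along a subsequence all limit points of the sets $(Z_u-p)/r_i$ lie in one $(n-2)$-plane through the origin.
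\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose $p_i\in\partial\Omega_i\setminus\Sigma_i^+$ and $p_i\to p$. For each $s\in(0,\tau]$, the flow line from $p_i$ contains a point within $2s$ of $p_i$, at distance at least $s/2$ from $\partial\Omega_i$, where $u_i\le0$. In the limit we find a point of $\Omega$ within $2s$ of $p$ where $u\le0$. Hence $p\notin\Sigma^+$. The same holds for $\Sigma^-$, so limits of points of $Z_{u_i}$ lie in $Z_u$.

Conversely, let $B$ be a ball in $\partial M$ such that $F(B)$ meets $Z_u$. Then $F(B)$ meets both $\Sigma^\pm$. By what we just proved, $F_i(B)$ meets both $\Sigma_i^\pm$ for large $i$. Being connected, it meets $Z_{u_i}$.

(b) Pass to a subsequence with blow-up \eqref{eq:model} at $p$. Suppose $q_i\in Z_u$ and $(q_i-p)/r_i\to q$. Then $q\perp\nu(p)$. The flow line from $q_i$ contains a zero of $u$ of the form $q_i+r_i(\nu(p)+o(1))$, so $a+b\cdot q=0$. The choice $q_i=p$ gives $a=0$, and hence $b\ne0$.
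\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{prop}\label{prop:reg}
If $F\in\cG_j$ and $\Omega$ is of class $C^{l,\beta}$, with $l\ge1$ and $0<\beta<1$, then the nodal set $N_u$ of the $j$-th eigenfunction is neat of class $C^{l,\beta}$.
\end{prop}

\begin{proof}
Let $\varphi>0$ be the first eigenfunction. The functions $ue^{\sqrt{\lambda_j}x_{n+1}}$ and $\varphi e^{\sqrt{\lambda_1}x_{n+1}}$ are harmonic in $\Omega\times\R$. So Theorem \ref{thm:DS} gives $w=u/\varphi\in C^{l,\beta}(\overline\Omega)$.

Let $p\in Z_u$, so that $w(p)=0$. If $\nabla w(p)=0$, then $|u|\le Cr^{2+\beta}$ on $B_r(p)$, and $m(p,r)\le Cr^{4+2\beta}$. On the other hand, each model \eqref{eq:model} has $m_P(r)=c_1r^2+c_2r^4$ with $c_1,c_2\ge0$. Proposition \ref{prop:blow} therefore gives $\limsup_{r\to0}m(p,r)/m(p,r/2)\le16$. Hence $m(p,r)\ge c\,r^{4+\beta}$ for small $r$, a contradiction.

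Thus $\nabla w(p)\ne0$. On $N_u\cap\Omega$ we have $\nabla u=\varphi\nabla w$, so orthogonality gives $\nabla w(p)\perp\nu(p)$. We may therefore use $w$ as the first coordinate of a boundary chart at $p$.
\end{proof}

For smooth $F\in\cG_j$, this proof and Hopf's lemma show that $Z_u=\{\partial_\nu u=0\}$, and that the tangential gradient of $\partial_\nu u=w\,\partial_\nu\varphi$ does not vanish on $Z_u$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be as in Theorem \ref{thm:Uh}, with $l\ge3$. At each boundary point $p$, either $\nabla u(p)\ne0$ or $\nabla^2u(p)\ne0$. So $m(p,r)/m(p,r/2)$ tends to $4$ or $16$, and $F\in\cG_j$ for every $j$. Hence $\cG_j$ is dense in $\Emb_l$ for all large $l$. Since $\cG_j$ is $C^1$-open, its smooth elements are dense in each such $\Emb_l$. It follows that $\cG_j\cap\Emb_k$ is open and dense in $\Emb_k$ for every $1\le k\le\infty$.

On $\cG_j\cap\Emb_k$, property (ii) holds by Proposition \ref{prop:blow}. For $k=1$, property (i) follows by composing $\Theta^{-1}$ with charts of $S$ that flatten $S\cap\{u=0\}$. For $k\ge2$ it follows from Proposition \ref{prop:reg}, since a $C^k$ domain is $C^{k-1,\beta}$ for every $\beta<1$. We now intersect over $j$.

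For (iii), fix a countable base of coordinate balls $B\subset\partial M$. Given $B$ and $j_0$, consider the set of $F\in\Emb_k$ such that $F\in\cG_j$ and $Z_{u_j}\cap F(B)\ne\emptyset$ for some $j>j_0$. It is open by Lemma \ref{lem:Z}(a). By Lemma \ref{lem:heat} it contains every smooth element of $\bigcap_j\cG_j$, and these are dense by the case $k=\infty$. Intersecting over $B$ and $j_0$ completes the proof.
\end{proof}

\begin{rmk}
When $n=2$, Proposition \ref{prop:collar}(c) shows that the nodal lines are $C^1$ up to the boundary, even for $k=1$. In all dimensions, the proof also applies in the closure of the smooth embeddings in $C^{l,\beta}$, where $l\ge1$ and $0<\beta<1$. There the generic nodal set is $C^{l,\beta}$, with no loss.
\end{rmk}

\section{Perturbations near the boundary nodal set}\label{sec:pert}

From now on $n\ge3$.

\subsection{The local model}

Let $F\in\cG_j$ be smooth, with eigenpair $(\lambda,u)$ and $Z=Z_u\ne\emptyset$. For $q\in Z$, write the tangential gradient of $\partial_\nu u$ at $q$ as $\kappa(q)e(q)$, with $\kappa>0$ and $|e|=1$. \emph{Adapted coordinates} at $q$ are Euclidean coordinates $x=(x',x_n)=(x_1,x'',x_n)$ centered at $q$, with $e_1=e(q)$ and $e_n=\nu(q)$. The boundary condition and the equation give
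\begin{equation}\label{eq:taylor}
u=\kappa(q)\,x_1x_n+O(|x|^3).
\end{equation}

For a small smooth $\rho\ge0$ on $\partial\Omega$, let $\Omega^\rho\subset\Omega$ be the domain bounded by $\{y+\rho(y)\nu(y)\}$. Cutting off this displacement in a fixed collar gives an embedding $F^\rho$ onto $\overline{\Omega^\rho}$, with $\|F^\rho-F\|_{C^k}\le C(F,k)\|\rho\|_{C^k}$.

\begin{lem}\label{lem:sup}
If $\max\rho$ is small, the $j$-th eigenvalue $\lambda^\rho$ of $\Omega^\rho$ is simple and has an eigenfunction $u^\rho$ with
\[
|\lambda^\rho-\lambda|+\|u^\rho-u\|_{L^\infty(\Omega^\rho)}\le C\mu,\qquad\mu:=\max_{\partial\Omega^\rho}|u| .
\]
The constant $C$ does not depend on $\rho$.
\end{lem}

\begin{proof}
By domain monotonicity, each eigenvalue of $\Omega^\rho$ converges to that of $\Omega$ as $\max\rho\to0$. So $\lambda^\rho$ is simple, and the rest of the spectrum stays away from $\lambda$.

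Let $h$ be harmonic in $\Omega^\rho$ with boundary values $u$. Then $|h|\le\mu$, and $v=u-h\in H_0^1(\Omega^\rho)$ solves $(-\Delta-\lambda)v=\lambda h$. Let $\Pi$ be the orthogonal projection onto the $j$-th eigenspace, and put $u^\rho=\Pi v$. The spectral gap gives $\|v-u^\rho\|_{L^2}\le C\mu$, and in particular $\|u^\rho\|_{L^2}\ge1/2$. From $(\lambda^\rho-\lambda)u^\rho=\lambda\Pi h$ we get $|\lambda^\rho-\lambda|\le C\mu$. Finally,
\[
(-\Delta-\lambda^\rho)(v-u^\rho)=\lambda h+(\lambda-\lambda^\rho)v=O(\mu).
\]
The global estimate \cite[Theorem 8.15]{GT}, whose constant depends on the domain only through its volume, gives $\|v-u^\rho\|_{L^\infty}\le C\mu$.
\end{proof}

\begin{lem}\label{lem:model}
For $r\to0$, let $\rho=\eps_rr\,g_r$, where $0<\eps_r\le1$ and $\eps_r\to\eps$. Assume that $g_r\ge0$ is supported within distance $O(r)$ of $Z$, and that $|\nabla^lg_r|\le C_lr^{-l}$ for all $l\ge0$. Then
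\begin{equation}\label{eq:sup}
|\lambda^\rho-\lambda|+\|u^\rho-u\|_{L^\infty(\Omega^\rho)}\le C\eps_rr^2 .
\end{equation}
Take adapted coordinates at points $q_r\in Z$, and regard $g_r$ locally as a function of $x'$. If $g_r(rx')\to f(x')$ along a sequence, then
\[
V_r(x)=\frac{(u^\rho-u)(rx)}{\kappa(q_r)\,\eps_rr^2}
\]
converges smoothly up to the boundary, on bounded sets, to the bounded harmonic function $V$ in $\{x_n>\eps f(x')\}$ with boundary values $-x_1f(x')$.
\end{lem}

\begin{proof}
Within distance $O(r)$ of $Z$ we have $|\nabla u|\le Cr$. So $\mu\le C\eps_rr^2$, and Lemma \ref{lem:sup} gives \eqref{eq:sup}. In particular the $V_r$ are uniformly bounded. They solve
\[
\Delta V_r+r^2\lambda^\rho V_r=-\frac{\lambda^\rho-\lambda}{\kappa\eps_r}\,u(rx),
\]
whose right side tends to zero with all derivatives. The rescaled boundaries converge smoothly to $\{x_n=\eps f\}$. At the point corresponding to $y+\rho(y)\nu(y)$, the boundary value of $V_r$ is
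\[
-\frac{g_r(y)}{\kappa r}\int_0^1\nu(y)\cdot\nabla u\big(y+s\rho(y)\nu(y)\big)\,ds .
\]
By \eqref{eq:taylor} this converges smoothly to $-x_1f$. Schauder estimates give subsequential limits. The limit is unique by the maximum principle for bounded harmonic functions in a subdomain of a half-space.
\end{proof}

When $\eps=0$, the function $V$ is a Poisson integral. For $x'\notin\supp f$ we then have
\begin{equation}\label{eq:W}
\partial_nV(x',0)=W_f(x'):=-c_n\int_{\R^{n-1}}\frac{y_1f(y)}{|x'-y|^n}\,dy,\qquad c_n>0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp} for $k\ge2$}

Fix $j$, an integer $\Lambda$, and a ball $B$ from our countable base. Let $\mathcal O$ be the open set of $F\in\cG_j\cap\Emb_k$ for which $F^{-1}(Z_u)\cap B\ne\emptyset$. Let $\mathcal A\subset\mathcal O$ consist of those $F$ for which some function $\Phi$ on $B$ satisfies
\[
F^{-1}(Z_u)\cap B\subset\{\Phi=0\},\qquad\|\Phi\|_{C^{k-1,1}(B)}\le\Lambda,\qquad|\nabla\Phi|\ge1 .
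\]
If $F\in\cG_j\cap\Emb_k$ and $Z_u$ is a $C^{k-1,1}$ submanifold near some point, then $F$ lies in one of these countably many sets. By Lemma \ref{lem:Z}(a) and the Arzel\`a--Ascoli theorem, $\mathcal A$ is closed in $\mathcal O$. So it suffices to show that $\mathcal A$ has empty interior.

Suppose instead that a smooth $F$ is an interior point, and take $q\in Z\cap F(B)$. In adapted coordinates at $q$, the functions $y_1=\partial_\nu u/\kappa(q)$ and $y''=x''$ form a chart of $\partial\Omega$ that agrees with $x'$ to first order.

Choose a smooth nonzero $f_0\ge0$, supported in a small ball in $\{1<|y|<2,\ y_1>0\}$ on which $\partial_2^k|y|^{-n}\ne0$. By \eqref{eq:W}, $\partial_2^kW_{f_0}(0)\ne0$. For $\theta>0$ and an integer $L$, put
\[
f(y)=\theta\sum_{l=1}^L2^{-lk}f_0(2^ly),\qquad\rho(y)=r^kf(y/r).
\]
The summands have disjoint supports, so $\|\rho\|_{C^k}\le C\theta$ uniformly in $L$ and small $r$. Fix $\theta$ so small that all these $F^\rho$ lie in $\mathcal A$. The transform \eqref{eq:W} commutes with dilations, so
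\begin{equation}\label{eq:L}
\partial_2^kW_f(0)=\theta L\,\partial_2^kW_{f_0}(0).
\end{equation}

Fix $L$, and apply Lemma \ref{lem:model} with $\eps_r=r^{k-1}\to0$. The boundary is unchanged on $\{|y|<2^{-L}r\}$, and there
\[
\partial_\nu u^\rho/\kappa(q)=y_1+r^kW_r(y/r),\qquad W_r\to W_f\ \text{smoothly}.
\]
By the implicit function theorem, $Z_{u^\rho}$ contains a graph $y_1=G_r(y'')$, with $r^{-k}G_r(rz)\to-W_f(0,z)$ smoothly near $z=0$. In particular,
\[
G_r(0)\to0,\qquad\nabla G_r(0)\to0,\qquad\partial_2^kG_r(0)\to-\partial_2^kW_f(0).
\]

This graph lies in the zero set of a function $\Phi_r$ as in the definition of $\mathcal A$. In the chart $y$ we have $\|\Phi_r\|_{C^{k-1,1}}\le C$ and $|\nabla\Phi_r|\ge1/C$, with $C$ independent of $L$ and $r$. Since $\nabla G_r(0)\to0$, we get $|\partial_1\Phi_r(G_r(0),0)|\ge1/(2C)$ for small $r$. The implicit function theorem in $C^{k-1,1}$ now bounds $|\partial_2^kG_r(0)|$ independently of $L$. This contradicts \eqref{eq:L} for large $L$. \qed

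\section{The case $k=1$}\label{sec:C1}

\subsection{Increasing the area}

We keep the notation of Section \ref{sec:pert}. Integrals over $Z$ are taken with respect to $\cH^{n-2}$, and $\exp$ is the exponential map of $\partial\Omega$.

\begin{lem}\label{lem:wrinkle}
There are $\eps_0,C_0>0$, depending only on $n$, and for each $\eps\in(0,\eps_0]$ a constant $c=c(n,\eps)\in(0,1)$, with the following property. Let $F\in\cG_j$ be smooth, with $Z\ne\emptyset$. For all small $r$ there is a smooth $\rho=\rho_r\ge0$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\rho$ is supported within distance $4r$ of $Z$, and $\max(\rho,|\nabla\rho|)\le C_0\eps$;
\item the zero set of $\partial_\nu u^\rho$ lies in $\partial\Omega\setminus\supp\rho$ and equals $\Psi_r(Z)$, where
\[
\Psi_r(z)=\exp_z(\psi_r(z)e(z)),\qquad|\psi_r|\le r,\qquad|\nabla\psi_r|\le C_0\eps;
\]
\item for every continuous $\zeta\ge0$ on $Z$,
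\[
\liminf_{r\to0}\int_Z\zeta\Jac\Psi_r\ge(1+c)\int_Z\zeta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix a radial $\chi\in C_c^\infty(B_1)$ on $\R^n$ with $0\le\chi\le1=\chi(0)$, and a number $K\ge10$ to be chosen below.

\emph{Step one: the model problem.} Let $\mathcal Q$ be a $K$-separated subset of $\{x_1=x_n=0\}$, and put
\[
f(x')=\sum_{z\in\mathcal Q}\chi\big((x',0)-z-3e_1\big).
\]
The summands have disjoint supports, contained in $\{2\le x_1\le4\}$. Let $V$ be as in Lemma \ref{lem:model}. The maximum principle and Schauder estimates give $\|V\|_{C^3}\le C(n)$, uniformly in $\mathcal Q$, $K$ and $\eps\le1$.

Put $U=x_1x_n+\eps V$. On the boundary of $\{x_n>\eps f\}$ we have
\[
\partial_\nu U=\frac{x_1}{\sqrt{1+\eps^2|\nabla f|^2}}+O(\eps).
\]
For small $\eps$ this has no zeros with $|x_1|\ge1$. For $|x_1|\le1$ it equals $x_1+\eps\partial_nV$. Its zeros are therefore simple and form a graph $x_1=\eps G(x'')$, with $|G|+|\nabla G|\le C(n)$.

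Suppose that $0\in\mathcal Q$, and let $\eps\to0$ and $K\to\infty$. Then $f$ converges locally to the single bump $f_0(x')=\chi((x',0)-3e_1)$. By compactness and \eqref{eq:W}, $G\to-W_{f_0}(0,\cdot)$ in $C^1_{\rm loc}$. This limit is real analytic and positive, and it tends to zero at infinity. So it is not constant on the unit ball. We can thus fix $K$, $\eps_0$ and $c_0>0$, depending only on $n$, so that
\begin{equation}\label{eq:gain}
\int_{|x''|<1}|\nabla G|^2\ge c_0\qquad\text{whenever }\eps\le\eps_0\text{ and }0\in\mathcal Q .
\end{equation}

\emph{Step two: the nodal set.} Let $\mathcal Q_r$ be a maximal $Kr$-separated subset of $Z$, and define
\[
\rho(y)=\eps r\sum_{q\in\mathcal Q_r}\chi\Big(\frac{y-q}r-3e(q)\Big),\qquad y\in\partial\Omega .
\]
The bumps are disjoint, so (a) holds. Their distance from $Z$ is at least $(2-o(1))r$.

Let $y\in\partial\Omega$ satisfy $\dist(y,Z)\ge Rr$, where $R\ge6$. Then $|\partial_\nu u(y)|\ge c_1Rr$, with $c_1=c_1(F)>0$. In $B_r(y)$ the domain is unchanged. There $u^\rho-u$ vanishes on the boundary, and both it and its Laplacian are $O(r^2)$ by \eqref{eq:sup}. The boundary gradient estimate gives $|\partial_\nu(u^\rho-u)(y)|\le C_1r$, with $C_1$ independent of $R$ and $r$. If we fix $R>C_1/c_1$, then $\partial_\nu u^\rho(y)\ne0$ at all such points.

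For the remaining points, take any sequence $q_r\in Z$ with $r\to0$. By Lemma \ref{lem:model}, along a subsequence $u^\rho(rx)/(\kappa r^2)$ converges smoothly on bounded sets, in adapted coordinates at $q_r$, to one of the functions $U$ of Step one. Hence, for small $r$, each geodesic of $\partial\Omega$ normal to $Z$ carries exactly one zero of $\partial_\nu u^\rho$ in this region. That zero is simple and lies within distance $r$ of $Z$. Moreover, along the subsequence $\psi_r(rx'')/r\to\eps G$ in $C^1_{\rm loc}$. This proves (b).

\emph{Step three: the area.} Applying the last convergence with $q_r\in\mathcal Q_r$, we deduce from \eqref{eq:gain} that, for small $r$,
\[
\int_{Z\cap B_r(q)}|\nabla\psi_r|^2\ge\tfrac12c_0\eps^2r^{n-2}\qquad\text{for all }q\in\mathcal Q_r .
\]
These balls are disjoint. The balls $B_{Kr}(q)$ cover $Z$, and each meets it in measure at most $C(n)(Kr)^{n-2}$. Therefore
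\[
\liminf_{r\to0}\int_Z\zeta|\nabla\psi_r|^2\ge c(n)\eps^2\int_Z\zeta .
\]
Since $\Jac\Psi_r=\sqrt{1+|\nabla\psi_r|^2}+O(r)$ and $|\nabla\psi_r|\le C_0\eps$, part (c) follows.
\end{proof}

\subsection{Removing tangent planes}

Fix an $(n-2)$-dimensional subspace $T\subset\R^n$ and a number $\delta>0$. For a compact set $Z$, define
\[
E(Z)=E(Z;T,\delta)=\big\{x\in Z:\ \dist(y-x,T)\le\tfrac1{10}|y-x|\text{ for all }y\in Z\text{ with }|y-x|<\delta\big\}.
\]
If $Z_i\to Z$ in Hausdorff distance, every limit of points of $E(Z_i)$ lies in $E(Z)$. In particular $E(Z)$ is compact, and each of its neighborhoods contains $E(Z_i)$ for large $i$.

\begin{prop}\label{prop:null}
For every $j$, $T$ and $\delta$, the $j$-th eigenfunction satisfies $\cH^{n-2}(E(Z_u))=0$ for all $F$ in a residual subset of $\Emb_1$.
\end{prop}

\begin{proof}
Let $\cH^{n-2}_\infty$ denote Hausdorff content. By Lemma \ref{lem:Z}(a) and the preceding observation, the set $\{F\in\cG_j:\cH^{n-2}_\infty(E(Z_u))<\theta\}$ is open for each $\theta>0$. It suffices to show that it is dense.

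Let $\mathcal O\subset\cG_j$ be nonempty and open, and take a smooth $F_0\in\mathcal O$. Fix $\eps\le\eps_0$ so small that $F_0^\varrho\in\mathcal O$ whenever $\varrho\ge0$ is smooth and $\max(\varrho,|\nabla\varrho|)\le C_0\eps$. We will also require $C_0\eps$ to be smaller than a dimensional constant.

For a smooth compact $(n-2)$-manifold $Z$, let $J(x)$ be the Jacobian of the orthogonal projection $\pi_T:T_xZ\to T$. At most two singular values of this map differ from $1$. On $E(Z)$ their squares are at least $0.99$, so $J\ge0.99$ there. The quantity
\[
I(Z)=\int_{E(Z)}(2J-1)
\]
thus satisfies $\frac12\cH^{n-2}(E(Z))\le I(Z)\le\cH^{n-2}(E(Z))$.

\emph{Step one.} We claim that, in the setting of Lemma \ref{lem:wrinkle},
\begin{equation}\label{eq:decay}
\limsup_{r\to0}I(\Psi_r(Z))\le(1-c)I(Z).
\end{equation}
Given $\eta>0$, choose a continuous $\zeta:Z\to[0,1]$ that equals $1$ near $E(Z)$, is supported in $\{J>0.9\}$, and has $\int_{Z\setminus E(Z)}\zeta\le\eta$. For small $r$ we have $E(\Psi_r(Z))\subset\Psi_r(\{\zeta=1\})$.

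Let $J_r$ be the Jacobian of $\pi_T\circ\Psi_r$. We have $D\Psi_r=\mathrm{Id}+e\otimes d\psi_r+O(r)$ on $TZ$, and the determinant is affine under rank-one perturbations. So on $\supp\zeta$, for small $\eps$,
\[
J_r=J+\omega\cdot\nabla\psi_r+O(r),\qquad 2J_r-\Jac\Psi_r\ge0,
\]
where $\omega$ is a continuous vector field, bounded by a dimensional constant and independent of $r$. Since $\psi_r\to0$ uniformly with bounded gradient, $\nabla\psi_r\to0$ weakly. Hence $\int\zeta J_r\to\int\zeta J$. Using Lemma \ref{lem:wrinkle}(c), we obtain
\[
\limsup_{r\to0}I(\Psi_r(Z))\le\limsup_{r\to0}\int_Z\zeta\,(2J_r-\Jac\Psi_r)\le\int_Z\zeta\,(2J-1-c)\le(1-c)I(Z)+\eta .
\]
This proves \eqref{eq:decay}.

\emph{Step two.} We construct smooth embeddings $F_m=F_0^{\varrho_m}$, starting from $\varrho_0=0$. Writing $Z_m$ for the boundary nodal set of the $j$-th eigenfunction, we maintain the conditions
\[
\varrho_m\ge0,\qquad\max(\varrho_m,|\nabla\varrho_m|)\le C_0\eps,\qquad Z_m\subset\partial\Omega_0\setminus\supp\varrho_m .
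\]
In particular $F_m\in\mathcal O\subset\cG_j$.

If $I(Z_m)=0$, we stop. Otherwise apply Lemma \ref{lem:wrinkle} to $F_m$. For small $r$, the $5r$-neighborhood of $Z_m$ in $\partial\Omega_m$ lies in $\partial\Omega_0\setminus\supp\varrho_m$. So $\rho_r$ is a function on $\partial\Omega_0$ whose support is disjoint from that of $\varrho_m$. Put $\varrho_{m+1}=\varrho_m+\rho_r$. Then $F_{m+1}$ parametrizes $\overline{\Omega_m^{\rho_r}}$, and the three conditions persist by parts (a) and (b) of the lemma. By \eqref{eq:decay} we may choose $r$ so that
\[
I(Z_{m+1})\le(1-c/2)\,I(Z_m).
\]
The constant $c$ does not depend on $m$. Hence $\cH^{n-2}(E(Z_m))<\theta$ for some $m$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $k=1$]
Intersect $\bigcap_j\cG_j$ with the residual sets of Proposition \ref{prop:null}, over all $j$, all rational $\delta$, and a countable dense set of subspaces $T$. Let $F$ lie in the intersection, and let $Z=Z_u$.

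Say that an $(n-2)$-plane $L$ is tangent to $Z$ at $x$ if $\dist(y-x,L)=o(|y-x|)$ as $y\to x$ in $Z$. Every point with a tangent plane belongs to one of our sets $E(Z;T,\delta)$. So these points form an $\cH^{n-2}$-null set.

Suppose a $C^1$ submanifold $\Gamma$ of dimension $n-2$ meets $Z$ in positive measure, and let $x$ be a density point of $Z\cap\Gamma$ in $\Gamma$. For any $r_i\to0$, every point of $T_x\Gamma$ is a limit of points of $(Z-x)/r_i$. The plane in Lemma \ref{lem:Z}(b) must therefore be $T_x\Gamma$. As the sequence was arbitrary, $T_x\Gamma$ is tangent to $Z$ at $x$. This holds on a set of positive measure, a contradiction. So $Z$ is purely unrectifiable.

Finally, work in a $C^1$ chart of $\partial\Omega$, in a small ball $B\subset\R^{n-1}$ centered on $Z$. This ball contains open balls in both $\Sigma^+$ and $\Sigma^-$, and every segment joining them meets $Z$. So the orthogonal projections of $Z\cap B$ onto an open set of hyperplanes have positive measure. By the Besicovitch--Federer theorem \cite[Theorem 18.1]{Ma}, almost every projection of a purely unrectifiable Borel set of finite measure is null. Hence $\cH^{n-2}(Z\cap B)=\infty$. In particular $Z$ is nowhere a Lipschitz submanifold.
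\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Ga}]
Take $F$ as in Theorems \ref{thm:main} and \ref{thm:sharp} with $k=1$, and an eigenfunction $u$ with a point of $Z_u$ at the origin. Near the origin, $\phi=\cos(\sqrt\lambda x_1)$ is positive and $v=u/\phi$ solves $\operatorname{div}(\phi^2\nabla v)=0$. It vanishes on $\partial\Omega$. The set of boundary points near which it changes sign is $Z_u$, which is purely unrectifiable and has positive measure.

The function $ue^{\sqrt\lambda x_{n+1}}$ is harmonic in $\Omega\times\R$, and the corresponding set is $Z_u\times\R$. If an open piece of it were countably $(n-1)$-rectifiable, almost all of its horizontal slices would be countably $(n-2)$-rectifiable \cite[3.2.22]{Fe}. This is impossible.
\end{proof}

\begin{thebibliography}{LMNN}

\bibitem[DS]{DS} D. De Silva and O. Savin, A note on higher regularity boundary Harnack inequality, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 6155--6163.

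\bibitem[Fe]{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem[Ga]{Ga} J. M. Gallegos, Size of the zero set of solutions of elliptic PDEs near the boundary of Lipschitz domains with small Lipschitz constant, arXiv:2201.12307.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[HJ]{HJ} Y. Huang and W. Jiang, Volume estimates for singular sets and critical sets of elliptic equations with H\"older coefficients, arXiv:2309.08089.

\bibitem[JW]{JW} W. Jiang and J. Wang, Geometric sets of elliptic equations with Dini coefficients, arXiv:2609.17224.

\bibitem[KZ1]{KZ1} C. Kenig and Z. Zhao, Boundary unique continuation on $C^1$-Dini domains and the size of the singular set, arXiv:2102.07281.

\bibitem[KZ2]{KZ2} C. Kenig and Z. Zhao, Examples of non-Dini domains with large singular sets, arXiv:2212.01541.

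\bibitem[LS]{LS} F. Lin and Z. Shen, Critical sets of elliptic equations with rapidly oscillating coefficients in two dimensions, arXiv:2204.02532.

\bibitem[LMNN]{LMNN} A. Logunov, E. Malinnikova, N. Nadirashvili and F. Nazarov, The sharp upper bound for the area of the nodal sets of Dirichlet Laplace eigenfunctions, arXiv:2104.09012.

\bibitem[Ma]{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[PZ]{PZ} A. Payne and Z. Zhao, Generic boundary behavior of Dirichlet eigenfunctions, arXiv:2610.18619.

\bibitem[Re]{Re} E. R. Reifenberg, Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type, \emph{Acta Math.} 104 (1960), 1--92.

\bibitem[St]{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[Uh]{Uh} K. Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976), 1059--1078.

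\bibitem[Wo]{Wo} T. Wolff, Counterexamples with harmonic gradients in $\R^3$, in \emph{Essays on Fourier Analysis in Honor of Elias M. Stein}, Princeton University Press, 1995, 321--384.

\end{thebibliography}

\end{document}
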